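\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76,centering]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}

\title{Smooth free boundaries for variational inequalities\\
and optimal stopping problems in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a regularity theory for the free boundary of finite horizon
optimal stopping problems for stochastic evolution equations in a Hilbert
space. With no nondegeneracy condition on the noise, the stopping region has
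density $0$ or $1/2$ at every boundary point where waiting is costly, and the
boundary is a Lipschitz graph near points of density $1/2$. Our main result is
that this graph is $C^\infty$ in the state variable if either the transition
semigroup is smoothing at some polynomial rate, or the problem is strictly
monotone along one direction of the noise. The second case needs neither
ellipticity nor hypoellipticity. If both conditions fail, corners can occur.
We apply the theory to an American put on the stochastic heat equation and to
an abandonment option with path-dependent dynamics and rewards.
\end{abstract}

\section{Introduction}
The purpose of this paper is to determine the regularity of optimal stopping
boundaries for diffusions in Hilbert spaces. Such diffusions appear when the
dynamics or the payoff of an American claim depend on the past, or when the
state is a curve. The price of the claim solves a parabolic variational
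inequality, and the holder should exercise when the state reaches the free
boundary of that inequality.

Barbu and Marinelli \cite{BM}, following Zabczyk \cite{Z}, solved these
variational inequalities in $L^2$ spaces of excessive measures, allowing for
both degenerate noise and infinite dimensional states. Other characterizations
of the value function use viscosity solutions \cite{GS}, Gaussian Sobolev
spaces \cite{CD} or reflected backward equations \cite{FMT}. As to regularity,
\'Swi\c{e}ch and Teixeira \cite{ST} bounded second derivatives along the noise
for a class of stationary problems, and smooth fit results were obtained in
\cite{FFRR}. Recently Bolli and Ferrari \cite{BF} proved that the value
function is $C^{1,\beta}$ in space when the semigroup is sufficiently
smoothing. These results concern the value function. We know of no earlier
theorem giving even the differentiability of the free boundary, for problems
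that do not reduce to finitely many variables.

For nondegenerate diffusions in $\R^n$ the answer is classical. Boundary points
are either regular or singular \cite{Caf,CPS}, and the boundary is smooth near
the regular ones \cite{KN}; see \cite{LS} for American options. Degenerate
problems are much less understood. For Kolmogorov's hypoelliptic operator,
Bowman \cite{Bow} obtained the dichotomy, Nystr\"om \cite{Nys} intrinsic
$C^{1,\alpha}$ regularity, and Jeon, Kim and Oh \cite{JKO} Euclidean
$C^{1,\alpha}$ regularity under a cone condition. Probabilistic methods have
given Lipschitz boundaries in $\R^n$ \cite{DS} and $C^1$ boundaries in one
dimension \cite{DL}.

Here we prove both parts of the classical theorem in a Hilbert space, with an
unbounded linear drift and a state-dependent, possibly degenerate noise.
Theorem~\ref{thm:dich} is the dichotomy. Theorem~\ref{thm:main}, our main
result, gives $C^\infty$ regularity in two situations. If the semigroup is
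smoothing at any polynomial rate, the boundary is smooth near every regular
point, and the payoff may have kinks elsewhere. If the problem is strictly
monotone along one direction of the noise, the whole boundary is a smooth
graph, and the value function is $C^{1,1}$ in space and smooth in the
continuation region. In the second case the semigroup need not smooth at all,
as happens for a delay equation driven by one Brownian motion.

Compactness, Harnack inequalities and Schauder estimates are not available, and
we use three other tools. The first is the Gittins index \cite{Git,Kar}. We
show that it is a semiconvex defining function for the stopping region, by
refining estimates that are classical for value functions \cite{Kr}. The second
is a dimension-free improvement of flatness, in which convexity, central also
in \cite{Caf}, is combined with Gaussian analysis. The third is a bootstrap
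based on the fact that missing the boundary by $\eps^s$ costs only $\eps^{2s}$.
To exploit this we steer a whole curve of initial states by changes of measure,
so that its points reach the boundary almost together. This steering is
inspired by Krylov's quasiderivatives for Dirichlet problems in a given smooth
domain \cite{Kq,Zhou}.

Our data are smoother than those in \cite{BM,BF}, and we require them to be
Lipschitz in a weak norm, as is usual in the viscosity theory. In the monotone
case we prove only Lipschitz regularity in time. For kinked payoffs without
smoothing we obtain only Theorem~\ref{thm:dich}.

Section~\ref{sec:abs} contains the Gaussian estimate. The main theorems are
stated and proved in Section~\ref{sec:osp}, and Section~\ref{sec:app} gives
applications and a counterexample.

\section{An abstract regularity result}\label{sec:abs}
Throughout, $H$ and $U$ are real separable Hilbert spaces and
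$\mathcal L_2(U,H)$ is the space of Hilbert--Schmidt operators. We denote by
$W$ a cylindrical Wiener process on $U$; stopping times refer to its augmented
filtration. The letters $c,C$ stand for positive constants, derivatives are in
the sense of Fr\'echet, and $\Delta^n_\xi$ is the centered $n$-th difference
with step $\xi$. We use two facts about H\"older spaces on balls. One is the
interpolation inequality
$\|F\|_{C^n}\le C\|F\|_\infty^{1-n/s}\|F\|_{C^s}^{n/s}$ for $n\le s$. The other
is that a bounded continuous $F$ with $|\Delta^n_\xi F|\le C|\xi|^s$, where
$n>s\notin\mathbb N$, is $C^s$ on smaller balls, with a corresponding bound.
Both follow from the finite dimensional case by restriction to affine subspaces
of dimension at most $s+2$.

The following theorem concerns almost convex approximate solutions of the
obstacle problem for a Brownian motion in $H$.

\begin{thm}\label{thm:abs}
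Let $\Sigma\in\mathcal L_2(U,H)$, $Y_t=\Sigma W_t$, and $e=\Sigma k$ with
$|k|=1$. Let $\psi:H\to\R$ be convex, with $\psi(0)=0$ and
$\psi(y+\lambda e)=\psi(y)+\lambda$. Assume that $\|\Sigma\|_{\mathcal L_2}$
and the Lipschitz constant of $\psi$ are at most $\Lambda$. Let $V\ge0$ be a
bounded Borel function that vanishes on $\{\psi\le0\}$ and satisfies, for all
$y,y'\in H$ and $t>0$,
\begin{gather}
2V(y)-V(y+y')-V(y-y')\le(|y|+|y'|)^{5/2},\label{eq:conv}\\
\Big|\E V(y+Y_t)-V(y)-\int_0^t\P(\psi(y+Y_a)>0)\,da\Big|
 \le(|y|+\sqrt t)^{5/2}.\label{eq:duh}
\end{gather}
Then $\P(\psi(Y_t)>0)\to1/2$ as $t\to0$, and there is
$c_0\in[\Lambda^{-4},1]$ such that
\[
|V(\lambda e)-c_0\lambda^2|\le C\lambda^{2+1/16},\qquad0\le\lambda\le1,
\]
where $C$ depends only on $\Lambda$.
\end{thm}

\begin{proof}
Choose $p\in\partial\psi(0)$ and put $N=\Sigma^*p$. Since $\ip Nk=1$, we have
$1\le|N|\le\Lambda^2$. Set
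\[
\nu=N/|N|,\quad \ell=\ip p\cdot/|N|,\quad D=\psi/|N|-\ell,\quad
\mathcal E=\{-D<\ell\le0\},\quad w=V-\ell_+^2 .
\]
The function $D$ is convex, nonnegative, Lipschitz and invariant along $e$, and
$D(0)=0$. Hence the flatness $\omega(r)=\E D(rY_1)/r$ is bounded and
nondecreasing. The process $B=\ell(Y)$ is a standard Brownian motion, and
$Y=B\,\Sigma\nu+Y'$ with $Y'$ independent of $B$. The set $\{\psi>0\}$ is the
disjoint union of $\{\ell>0\}$ and $\mathcal E$. So It\^o's formula for
$\ell_+^2$ turns \eqref{eq:duh} into
\begin{equation}\label{eq:w}
\E w(y+Y_t)-w(y)=\int_0^t\P(y+Y_a\in\mathcal E)\,da
 +O\big((|y|+\sqrt t)^{5/2}\big).
\end{equation}

\emph{Step 1: growth.} We claim that
\begin{equation}\label{eq:growth}
V(y)\le C\psi(y)_+^2+C|y|^{5/2}.
\end{equation}
Let $\lambda=\psi(y)>0$. Then $V(y-\lambda e)=0$, and \eqref{eq:duh} gives
$\E V(y-\lambda e+\lambda Y_1)\le\lambda^2+C|y|^{5/2}$. Write
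$Y_1=\ip k{W_1}e+Y_1^\perp$. Let $\xi$ be uniform on $[-1,1]$ and independent
of $W$, and set $y'=\lambda(\xi e+Y_1^\perp)$. This vector is symmetric, and
the law of $y+y'$ is at most $C$ times that of $y-\lambda e+\lambda Y_1$.
Averaging \eqref{eq:conv} proves the claim.

\emph{Step 2: two Gaussian estimates.} We claim that
\begin{equation}\label{eq:gauss}
\|D(Y_a)\|_{L^{30}}\le Cr\,\omega(32r)^{0.9}\quad(a\le r^2),\qquad
\P(Y_a\in\mathcal E)\ge c\,\omega(c\sqrt a)^{1.1}.
\end{equation}
Let $T_\rho F(y)=\E F(\rho y+\sqrt{1-\rho^2}\,Y_1)$. Nelson's theorem
\cite{Nel} states that $T_\rho$ is a contraction from $L^{q_1}$ to $L^{q_2}$ of
the law of $Y_1$ if $\rho^2\le(q_1-1)/(q_2-1)$. By Jensen's inequality
$D(r\,\cdot)\le T_{1/32}[D(32r\,\cdot)]$. The first estimate follows by taking
$q_1=20/19$, $q_2=30$, and interpolating $L^{q_1}$ between $L^1$ and $L^2$.

For the second, $-cD(Y'_a)<B_a\le0$ implies $Y_a\in\mathcal E$. Put
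$\zeta=D(Y'_a)/\sqrt a$. All moments of $\zeta$ are bounded, so
$\P(Y_a\in\mathcal E)\ge c\,\E(\zeta\wedge1)\ge c(\E\zeta)^{1.1}$. Moreover
$D(Y_a)=D(Y_a-\ip p{Y_a}e)$, and the covariance of this last vector is at most
$C$ times that of $Y'_a$. By convexity, $\E\zeta\ge c\,\omega(c\sqrt a)$.

\emph{Step 3: $\omega(r)\to0$ at a rate depending only on $\Lambda$.} Let
\[
Q_t=t^{-2}\big(\ip k{W_t}B_t-t\ip k\nu\big),\qquad q(t)=\E[Q_tV(Y_t)].
\]
We have $\E[Q_t\,|\,W_a]=Q_a$ for $a\ge t$. Multiplying \eqref{eq:duh}, with
$y=Y_t$, by $Q_t$ therefore gives
\[
q(t)-q(2t)=-\int_t^{2t}\E[Q_a;\psi(Y_a)>0]\,da+O(t^{1/4}).
\]
Condition on the part of $W_a$ orthogonal to $k$, and let
$\xi=\ip k{W_a}/\sqrt a$, which has the standard normal density $\varphi$. The
event $\psi(Y_a)>0$ reads $\xi>\xi_a$, where $\xi_a=-\psi(Y_a^\perp)/\sqrt a$.
Also $B_a/\sqrt a$ is an affine function $\beta(\xi)$, with
$\beta(\xi_a)=-D(Y_a)/\sqrt a$ and $aQ_a\varphi=-(\beta\varphi)'$. Hence
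\[
-a\,\E[Q_a;\psi(Y_a)>0]=I(a):=\E\big[\varphi(\xi_a)D(Y_a)/\sqrt a\big]\ge0 .
\]
By \eqref{eq:growth}, $|q|\le C$ on $(0,1]$. Summing over dyadic $t$ gives
$\int_0^1I(a)\,da/a\le C$. Since $\xi_a$ and $D(Y_a)/\sqrt a$ are bounded in
$L^2$, we have $I(a)\ge\varphi(M)(\omega(\sqrt a)-C/M)$ for every $M>0$. Thus
$\omega(r)\le C/M+C/(\varphi(M)|\log r|)$ for $r<1$.

\emph{Step 4: power decay.} For $r\le1$ put $\Omega=\omega(32r)$ and
$\eps_r=\Omega^{3/2}+r^{1/2}$. Define
\begin{gather*}
\bar w(t,\lambda)=\E w(\lambda\Sigma\nu+Y'_t),\qquad
\mu(t,\lambda)=\P(\lambda\Sigma\nu+Y'_t\in\mathcal E),\\
o_r(\xi)=r^{-2}\big(\bar w(r^2,r\xi)-\bar w(r^2,-r\xi)\big).
\end{gather*}
By \eqref{eq:growth}, the odd functions $o_r$ are bounded in
$L^2(\varphi\,d\xi)$. Let $T_{1/2}$ now denote the one dimensional operator,
which multiplies the $n$-th Hermite polynomial by $2^{-n}$. Apply \eqref{eq:w}
with $y=\pm\frac12r\xi\,\Sigma\nu+Y'_{r^2/4}$ and $t=3r^2/4$. Up to an error
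$O(r^{1/2})$ in $L^2(\varphi\,d\xi)$, the function
$T_{1/2}o_r-\frac14o_{r/2}$ equals
\[
r^{-2}\int_0^{3r^2/4}\!\!\int_\R\mu(\tfrac{r^2}4+a,\lambda)
 \big[\varphi_a(\lambda-\tfrac{r\xi}2)-\varphi_a(\lambda+\tfrac{r\xi}2)\big]
 \,d\lambda\,da,
\]
where $\varphi_a$ is the $N(0,a)$ density. The bracket is $O(|\lambda|/a)$, so
the region $|\lambda|\le r\Omega^{0.8}$ contributes at most
$Cr^{-2}\int_0^{r^2}\min(1,r^2\Omega^{1.6}/a)\,da\le C\Omega^{3/2}$. By Jensen's
inequality and \eqref{eq:gauss}, the remaining region contributes a function of
norm at most
$2\sup_{a\le r^2}\P(D(Y_a)>r\Omega^{0.8})^{1/2}\le C\Omega^{3/2}$. Therefore
\[
o_{r/2}=4T_{1/2}o_r+O(\eps_r).
\]
The first Hermite coefficient satisfies $\alpha_r=\frac12\alpha_{r/2}+O(\eps_r)$.
It is bounded and $\eps_r$ is monotone, so $\alpha_r=O(\eps_r)$. On the other
odd modes $4T_{1/2}$ has norm $1/2$. It follows that
\begin{equation}\label{eq:odd}
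\|o_r\|\le Cr+C\sum_{n\ge0,\ 2^nr\le1}2^{-n}\eps_{2^nr}.
\end{equation}
Off $\{\ell=0\}$ we have $w=w\operatorname{sgn}\ell+2V\one_{\{\ell<0\}}$, and
$\psi\le CD$ on $\{\ell<0\}$. So \eqref{eq:growth} and \eqref{eq:gauss} give
$\E w(Y_{r^2})\le Cr^2(\|o_r\|+\eps_r)$. By \eqref{eq:w} at $y=0$ and the
second estimate in \eqref{eq:gauss},
\begin{equation}\label{eq:close}
\omega(cr)^{1.1}\le C(\|o_r\|+\eps_r).
\end{equation}
By Step 3, $\eps_r\le\eta\,\omega(32r)^{1.1}+C_\eta r^{1/2}$ for every $\eta>0$.
Let $M_\rho=\sup_{r\ge\rho}r^{-1/2}\omega(r)^{1.1}$, which is finite. From
\eqref{eq:odd} and \eqref{eq:close} we get $M_\rho\le C\eta M_\rho+C'_\eta$.
Choosing $\eta$ small shows that $\omega(r)^{1.1}\le Cr^{1/2}$.

\emph{Step 5: conclusion.} Distinguish whether $D(Y_a)\le r\omega(r)^{1/2}$ or
not. For $a\le r^2\le1$ and all $\lambda$ this gives
\[
\P(\lambda e+Y_a\in\mathcal E)\le C\omega(r)^{1/2}r/\sqrt a\le Cr^{1.2}/\sqrt a .
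\]
In particular $\P(\psi(Y_t)>0)\to1/2$. Let $F(\lambda)=\E w(\lambda e+Y_{r^2})$.
On $[-2r,2r]$ we have $|w(\lambda e)-F(\lambda)|\le Cr^{2.2}$ by \eqref{eq:w},
and $|F'''|\le C/r$ by \eqref{eq:growth} and the Cameron--Martin formula. Since
$w(\lambda e)=0$ for $\lambda\le0$, the third difference at
$\lambda,0,-\lambda,-2\lambda$ yields $|w(\lambda e)|\le C(\lambda^3/r+r^{2.2})$
for $0<\lambda\le r$. Take $r=\lambda^{15/16}$ and $c_0=|N|^{-2}$.
\end{proof}

\section{Free boundaries of optimal stopping problems}\label{sec:osp}
Let $A$ generate a strongly continuous semigroup on $H$ with
$\|e^{rA}\|\le e^{\omega_0r}$. Let $H_-$ be the completion of $H$ for the weak
norm $|x|_-=|(\omega_0+1-A)^{-1}x|$, so that $A:H\to H_-$ is bounded. If $A$ is
bounded, the two norms are equivalent. Let $X^x$ be the mild solution of
\begin{equation}\label{eq:sde}
dX=(AX+b(X))\,dr+\sigma(X)\,dW,\qquad X_0=x,
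\end{equation}
with transition semigroup $P_r$ and Kolmogorov operator $\mathcal L$. For
$z=(t,x)$ and $y\in H$ write $z+y=(t,x+y)$, $Z^z_r=(t+r,X^x_r)$ and
$\delta=\sqrt{T-t}$. We study the value function
\[
u(z)=\sup_{\rho\le T-t}\E\Big[\int_0^\rho h(Z^z_r)\,dr+g(Z^z_\rho)\Big],
\]
which corresponds to the variational inequality
$\max(\partial_tu+\mathcal Lu+h,\,g-u)=0$, $u(T)=g(T)$. Our standing
assumptions are the following.
\begin{enumerate}
\item[(i)] The maps $b:H\to H$, $\sigma:H\to\mathcal L_2(U,H)$ and $h(t,\cdot)$
have bounded derivatives of every order $n\ge1$, uniformly in $t$.
\item[(ii)] The maps $b$ and $\sigma$ are Lipschitz from $(H,|\cdot|_-)$ to
$H_-$ and $\mathcal L_2(U,H_-)$, respectively. For $f=h$ and $f=g$,
$|f(z)-f(z')|\le C|x-x'|_-+C(1+|x|)|t-t'|$.
\item[(iii)] The functions $g(t,\cdot)+C|\cdot|^2$ are convex, and $g=0$ on an
open set $O\subset(0,T)\times H$.
\end{enumerate}
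The condition $g=0$ on $O$ is a normalization. If the payoff agrees on $O$ with
a smooth function $g_0$, one subtracts $g_0$ from it and adds
$(\partial_t+\mathcal L)g_0$ to $h$, as in Section~\ref{ss:put}. The stopping
region and the free boundary are
\[
S=\{u=g\},\qquad \Gamma=\partial S\cap O\cap\{h<0\}.
\]
One always has $h\le0$ on $S\cap O$, and $h<0$ is the usual nondegeneracy
condition for obstacle problems.

\begin{thm}\label{thm:dich}
For every $z_0=(t_0,x_0)\in\Gamma$ the limit
\[
\lim_{r\to0}\frac1r\int_0^r\P(Z^{z_0}_a\in S)\,da
\]
exists and equals $0$ or $1/2$. In the second case we call $z_0$ regular.
Regular points form a relatively open subset of $\Gamma$. Near a regular point
$S=\{\phi\le0\}$, where $\phi$ is Lipschitz and
$\phi(z+\lambda e)=\phi(z)+\lambda$ for some $e$ in the range of $\sigma(x_0)$.
\end{thm}

Thus $\Gamma$ is locally a graph in the direction $e$. For higher regularity we
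assume either smoothing or monotonicity.
\begin{itemize}
\item[(S)] There is $m\ge1$ such that
$|D^nP_rf(x)|\le C_{n,R}\,r^{-mn}\|f\|_\infty$ for all $n\ge1$, $R>0$,
$|x|\le R$, $r\in(0,1]$ and $f\in C_b(H)$.
\item[(S$'$)] Condition (S) holds with $D$ the derivative in $(r,x)$, and $h$ is
smooth in $(t,x)$ with derivatives bounded on bounded sets.
\item[(M)] We have $g=0$, $O=(0,T)\times H$, and $\sigma$ is bounded. There is
$e\in H$ such that $e=\sigma(x)k(x)$ for all $x$, with $\sup|k|<\infty$.
Moreover $\ip{D_xh}e\ge c>0$, and $h(t,X^{x+\lambda e}_r)\ge h(t,X^x_r)$ a.s.
for all $t,r,x$ and $\lambda>0$.
\end{itemize}

\begin{thm}\label{thm:main}
\emph{(a)} Under \emph{(S)}, $\phi(t,\cdot)$ is $C^\infty$ near every regular
point. Under \emph{(S$'$)}, $\phi$ is $C^\infty$ there jointly in $(t,x)$.

\emph{(b)} Under \emph{(M)}, every point of $\partial S\cap O$ belongs to
$\Gamma$ and is regular, and $S\cap O=\{\phi\le0\}$ for a single locally
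Lipschitz $\phi$ with $\phi(z+\lambda e)=\phi(z)+\lambda$. For each $t$ we have
$\phi(t,\cdot)\in C^\infty(H)$, with
\[
|D_x^n\phi(t,x)|\le C_n(1+|x|)^{C_n}\qquad\text{uniformly in }t\in(0,T).
\]
Furthermore $u(t,\cdot)$ belongs to $C^{1,1}_{\rm loc}(H)$ and is $C^\infty$ on
$\{\phi(t,\cdot)>0\}$.
\end{thm}

We shall use some standard facts. The first is the maximal inequality
$\E\sup_{r\le T}|\int_0^re^{(r-a)A}\Phi_a\,dW_a|^p
\le C_p\E\int_0^T\|\Phi_a\|^p_{\mathcal L_2}da$ for $p\ge2$ \cite{Tub}. Since
\eqref{eq:sde} holds in the strong sense in $H_-$, assumption (ii) gives
\begin{equation}\label{eq:freeze}
\Big\|\sup_{a\le r}|X^x_a-x-\sigma(x)W_a|_-\Big\|_{L^p}\le C_p(1+|x|)\,r .
\end{equation}
Given a neighborhood of $z_0$, the probability that $Z^z$ or $z+\sigma(x)W$
leaves it before time $r$ is $O(r^n)$ for every $n$, uniformly for $z$ near
$z_0$. In local arguments we discard these events, and shrink neighborhoods,
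without further comment. Finally, $u$ is continuous with linear growth, the
first entry time into $S$ is optimal, and
\begin{equation}\label{eq:DM}
u(Z^z_r)+\int_0^rh(Z^z_a)\,da=u(z)+\int_0^r\ip{\zeta_a}{dW_a}-\K_r .
\end{equation}
Here $\zeta$ is square integrable, and $\K$ is continuous, nondecreasing, starts
at $0$ and grows only when $Z^z\in S$ (see \cite{EK,FMT,PS}).

\subsection{The Gittins index}
Let $\mathfrak M$ be the set of stopping times with values in $[0,1]$. Let $Y^z$
solve $dY=\delta^2(AY+b(Y))\,dr+\delta\sigma(Y)\,dW$ with $Y_0=x$, and put
\begin{gather*}
J(z,\tau)=\E\Big[\int_0^\tau h(t+\delta^2r,Y^z_r)\,dr
 +\delta^{-2}g(t+\delta^2\tau,Y^z_\tau)\Big],\\
G(z)=\sup_{\tau\in\mathfrak M,\ \E\tau>0}\frac{J(z,\tau)}{\E\tau}
\qquad(z\in O).
\end{gather*}
Let $u_\lambda$ be the value function with $h+\lambda$ in place of $h$. By
Brownian scaling, $u_\lambda=\delta^2\sup_\tau(J+\lambda\E\tau)$. Hence
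\begin{equation}\label{eq:level}
\{u_\lambda=0\}=\{G\le-\lambda\},\qquad 0\le u_\lambda\le\delta^2(G+\lambda)_+
\qquad\text{in }O.
\end{equation}

\begin{lemma}\label{lem:index}
Every point of $O$ has a convex neighborhood in which, for some $L$ and all
$\tau\in\mathfrak M$, we have $|J(z,\tau)|\le L(1+|x|)\E\tau$,
\[
|J(z,\tau)-J(z',\tau)|\le L\big(|x-x'|_-+(1+|x|)|\delta-\delta'|\big)\E\tau,
\]
and $x\mapsto J(t,x,\tau)+L|x|^2\E\tau$ is convex. Consequently $G$ and
$u_\lambda/\delta^2$ satisfy the same Lipschitz and semiconvexity bounds, with
$\E\tau$ replaced by $1$. If $g=0$, all this holds globally with one constant
$L$.
\end{lemma}

\begin{proof}
Call a process $\xi$ \emph{tame} if
$\E\sup_{r\le\tau}(|\xi_r|-C)_+^p\le C_p\E\tau$ for all $p\ge2$ and
$\tau\in\mathfrak M$. Sums and products of tame processes are tame. A tame
process satisfies
\begin{equation}\label{eq:tame}
\E\int_0^\tau|\xi_r|\,dr\le C\E\tau,\qquad
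\E[|\xi_\tau|;\mathcal A]\le C(\P(\mathcal A)+\E\tau)
\quad\text{for every event }\mathcal A .
\end{equation}
Suppose that $d\xi=(\delta^2A\xi+\alpha)\,dr+\beta\,dW$ in $H$ or in $H_-$,
with $|\xi_0|\le C$ and $|\alpha|+\|\beta\|\le C|\xi|+\xi'$, where $\xi'$ is
tame. The maximal inequality for the stopped integrands and Gronwall's lemma
give
\begin{equation}\label{eq:stopped}
\E\sup_{r\le\tau}|\xi_r-e^{r\delta^2A}\xi_0|^p\le C_p\E\tau ,
\end{equation}
so $\xi$ is tame. This applies successively, in $H$, to
\[
\frac{Y^z}{1+|x|},\qquad\frac{Y^{z+y}-Y^z}{|y|},\qquad
\frac{Y^{z+y}+Y^{z-y}-2Y^z}{|y|^2}.
\]
It also applies, in $H_-$, to $(Y^{z+y}-Y^z)/|y|_-$ and to
$(Y^{t,x}-Y^{t',x})/((1+|x|)|\delta-\delta'|)$; for the latter we use
$|AY|_-\le C|Y|$. Any Lipschitz semiconvex $f$ satisfies
\[
f(y_1)+f(y_2)-2f(y_0)\ge-C|y_1-y_2|^2-C|y_1+y_2-2y_0| .
\]
Thus (ii) and the first bound in \eqref{eq:tame} prove all the assertions for
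the part of $J$ that contains $h$.

For the part that contains $g$ use the second bound, with $\mathcal A$ the event
that one of the terminal points involved lies outside $O$. There is $r_0>0$ such
that $(t+\delta^2r,e^{r\delta^2A}x)$ stays at a fixed distance from the
complement of $O$, for $r\le r_0$ and $z$ near the given point. By
\eqref{eq:stopped}, $\P(\mathcal A)\le\P(\tau>r_0)+C\E\tau\le C\E\tau$.
\end{proof}

The next lemma includes a form of the square root law near maturity; compare
\cite{LV}.

\begin{lemma}\label{lem:mat}
There is $\kappa_0>0$ such that, if $g=0$,
\begin{equation}\label{eq:mat}
|G-G^0|\le C(1+|x|)^2\delta^2,\qquad G^0:=h+\kappa_0\delta|\sigma^*D_xh| .
\end{equation}
Under \emph{(M)} we also have $G(z+\lambda e)\ge G(z)+c\lambda$ for $\lambda>0$,
and
\[
c\delta(1+|x|)^{-2}\le G-h\le C\delta(1+|x|)^2 .
\]
\end{lemma}

\begin{proof}
By (ii) and the equation, the processes $(Y^z-x)/(\delta(1+|x|))$ and then
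$(Y^z-x-\delta\sigma(x)W)/(\delta^2(1+|x|))$ are tame in $H_-$. So
$h(t+\delta^2r,Y^z_r)$ differs from $h(z)+\delta\ip{\sigma^*D_xh(z)}{W_r}$ by
$\delta^2(1+|x|)^2$ times a tame process. This gives \eqref{eq:mat} with
$\kappa_0=\sup_\tau\E\int_0^\tau\ip\nu{W_r}\,dr/\E\tau$, where $|\nu|=1$. This
number is finite by \eqref{eq:tame}, and it does not depend on $\nu$ by rotation
invariance. It is positive: stop at $1/2$ if $\ip\nu{W_{1/2}}<0$, and at $1$
otherwise.

Under (M) we have $c\le|\sigma^*D_xh|\le C$. The index is nondecreasing in the
horizon, so \eqref{eq:mat} gives $G-h\ge c\delta'-C(1+|x|)^2\delta'^2$ for all
$\delta'\le\delta$. The bounds on $G-h$ follow.

Now let $\xi=(Y^{z+\lambda e}-Y^z)/\lambda$, and let $\rho$ be the first time
that $|\xi-e|$ reaches a small constant. The integrand of
$J(z+\lambda e,\tau)-J(z,\tau)$ is at least $c\lambda$ before $\rho$, and it is
nonnegative afterwards. As in the last proof, \eqref{eq:stopped} gives
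$\P(\rho<\tau)\le C\E(\rho\wedge\tau)$. Hence $\E\tau\le C\E(\rho\wedge\tau)$,
and $J(z+\lambda e,\tau)-J(z,\tau)\ge c\lambda\E\tau$.
\end{proof}

We can now identify the multiplier in the variational inequality.

\begin{lemma}\label{lem:K}
As long as $Z^z_r\in O$, we have $d\K_r=-(h\one_S)(Z^z_r)\,dr$.
\end{lemma}

\begin{proof}
Work in a neighborhood as in Lemma~\ref{lem:index}, where $u\ge0$. Let $q$ be a
subgradient of $u(t,\cdot)$ at $x$, and let
$R=u(Z^z_r)-u(z)-\ip q{\sigma(x)W_r}$. Then $\E R_-\le Cr$ by
\eqref{eq:freeze} and Lemma~\ref{lem:index}, and $\E R\le Cr$ by \eqref{eq:DM}.
So $\E|R|\le Cr$. Since $u\ge0$, it follows that
$|\sigma(x)^*q|\sqrt r\le C(u(z)+r)$ for all small $r$. Hence
$|\sigma(x)^*q|\le C\sqrt{u(z)}$ and
\[
\E|u(Z^z_r)-u(z)|\le C\sqrt{ru(z)}+Cr .
\]
On the other hand, \eqref{eq:DM} shows that
$r^{-1/2}[u(Z_{a+r})-u(Z_a)-\ip{\zeta_a}{W_{a+r}-W_a}]\to0$ in
$L^1(da\otimes\P)$ as $r\to0$. By the Markov property,
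$|\zeta_a|^2\le Cu(Z_a)$ a.e. while $Z_a$ is in the neighborhood. On such time
intervals the local time of $u(Z)$ at zero is
\[
\lim_{\eps\to0}\frac1\eps\int\one_{\{0\le u(Z_a)<\eps\}}|\zeta_a|^2\,da
\le C\lim_{\eps\to0}\int\one_{\{0<u(Z_a)<\eps\}}\,da=0 .
\]
Tanaka's formula now gives $\one_S(Z)\,du(Z)=0$, which is the assertion.
\end{proof}

\subsection{Regular and singular points}
Let $\partial G(z)$ be the subdifferential of the semiconvex function
$G(t,\cdot)$ at $x$. We call $z\in\Gamma$ \emph{critical} if
$0\in\sigma(x)^*\partial G(z)$.

\begin{prop}\label{prop:sing}
At a critical point the limit in Theorem~\ref{thm:dich} is $0$.
\end{prop}

\begin{proof}
For $\lambda>0$ let $\rho_\lambda$ be the first entry time of $Z^z$ into
$\{u_\lambda=g\}$. It is optimal for $u_\lambda$. Since $u(z)=0$,
\eqref{eq:DM} gives
\begin{equation}\label{eq:sing}
0\le u_\lambda(z)=\lambda\E\rho_\lambda-\E\K_{\rho_\lambda}.
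\end{equation}
As $\lambda\downarrow0$, $\rho_\lambda$ decreases to a stopping time $\rho$. By
Blumenthal's law, either $\rho>0$ a.s. or $\rho=0$ a.s. In the first case
$\K_\rho=0$ by \eqref{eq:sing}, and we conclude by Lemma~\ref{lem:K}, since
$h(z)<0$.

In the second case $\E\K_{\rho_\lambda}=o(\lambda)$. Criticality gives
$G(z+\sigma(x)W_a)\ge-L|\sigma(x)W_a|^2$. By \eqref{eq:freeze} and
\eqref{eq:level}, $\P(\rho_{Mr}\le r)\le C/M+o(1)$ as $r\to0$, for each $M$.
Lemma~\ref{lem:K} yields
\[
\frac1r\int_0^r\P(Z^z_a\in S)\,da
\le\frac Cr\,\E\K_{\rho_{Mr}}+\frac CM+o(1)=\frac CM+o(1).
\]
Let $M\to\infty$.
\end{proof}

Suppose now that $z_0\in\Gamma$ is not critical. The set
$\sigma(x_0)^*\partial G(z_0)$ is convex and weakly compact. So there is a unit
vector $k$ such that $e=\sigma(x_0)k$ satisfies $\ip pe\ge3c>0$ for all
$p\in\partial G(z_0)$. Subdifferentials of uniformly semiconvex continuous
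functions are upper semicontinuous from the norm to the weak topology. Hence,
in a neighborhood of $z_0$, $G$ increases with slope at least $c$ along $e$, and
along $\sigma(x)k$ for all $x$ near $x_0$.

From now on we treat two cases together.
\begin{itemize}
\item In the \emph{local case} we work in such a neighborhood. We set $k(x)=k$
and $e(x)=\sigma(x)k$. Here $\delta$ is bounded below, and $K$ denotes a
constant.
\item In the \emph{global case} (M) holds. We set $e(x)=e$, and $K$ denotes a
quantity of the form $C(1+|x|)^C$. Constants do not depend on $z$.
\end{itemize}
In both cases define $\phi$ by $G(z-\phi(z)e)=0$. By Lemmas~\ref{lem:index} and
\ref{lem:mat},
\begin{equation}\label{eq:phi}
\phi(z+\lambda e)=\phi(z)+\lambda,\qquad
|\phi(z)-\phi(z')|\le C|x-x'|_-+K|\delta-\delta'| .
\end{equation}
The functions $\phi$ and $G$ have the same sign and comparable size, and both
increase along $e(x)$ with slope at least $c$. Also $|G-h|\le K\delta$, and
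$-h\ge\delta/K$ on $\{\phi=0\}$.

\begin{prop}\label{prop:reg}
In both cases the following hold.

\emph{(a)} We have $u\le K\delta\phi_+^2$. If $\phi(z)>0$, every optimal
$\tau\in\mathfrak M$ satisfies $\E\tau\le K\phi(z)/\delta$. If
$|t-t'|\le\delta^2$, then
\begin{equation}\label{eq:lip}
\begin{aligned}
u(z)-u(z')&\le K\delta\phi_+(z)\big(|x-x'|_-+|t-t'|/\delta\big),\\
2u(z)-u(z+y)-u(z-y)&\le K\delta\phi_+(z)|y|^2 .
\end{aligned}
\end{equation}

\emph{(b)} If $\phi(z)=0$, then $\P(Z^z_r\in S)\to1/2$ as $r\to0$. Moreover
there is $\alpha(z)\in[\delta/K,K\delta]$ such that
\begin{equation}\label{eq:exp}
u(z+\lambda e(x))=\alpha(z)\lambda^2\big(1+O(K(\lambda/\delta)^{1/16})\big),
\qquad0<\lambda\le\delta/K .
\end{equation}
\end{prop}

\begin{proof}
(a) We first show that $u_\lambda(z)\le K\delta a^2$ for small $\lambda\ge0$,
where $a=G(z)+\lambda>0$. If $a\ge c\delta$, this follows from
\eqref{eq:level}. Otherwise choose $z_1=z-a_1e(x)$ with $G(z_1)=-\lambda$ and
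$a_1\le Ca$, and let $r=a_1^2|k(x)|^2\le\delta^2/2$. We have $u_\lambda(z_1)=0$
and $|h(z_1)+\lambda|\le K\delta$. So \eqref{eq:DM} for $u_\lambda$ gives
$\E u_\lambda(Z^{z_1}_r)\le K\delta r$. By \eqref{eq:freeze} and
Lemma~\ref{lem:index}, also $\E u_\lambda(z_1+\sigma(x)W_r)\le K\delta r$. As
$u_\lambda(t,\cdot)$ is semiconvex with constant $L\delta^2$, the averaging
argument of Step 1 in the proof of Theorem~\ref{thm:abs} gives
$u_\lambda(z)\le K\delta r$, as desired.

If $\tau$ is optimal for $u(z)$, then $\delta^2\lambda\E\tau\le u_\lambda(z)$.
When $G(z)>0$ is small, the choice $\lambda=G(z)$ gives the bound on $\E\tau$.
When it is not small, the bound is trivial. Using this $\tau$, or $\tau=0$ if
$\phi(z)\le0$, in Lemma~\ref{lem:index} proves \eqref{eq:lip}.

(b) Let $\Sigma=\sigma(x)$. Extend the convex function $G(z+y)+L|y|^2$ from a
ball $|y|\le c$ to $H$, by taking the supremum of its supporting affine
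functions at points of the ball. The extension $\psi_0$ is Lipschitz and has
slope at least $c$ along $e(x)$. Define $\psi$ and $V$ by
\[
\psi_0\big(y-\psi(y)e(x)/|k(x)|\big)=0,\qquad
V(y)=\frac{u(z+y)}{|h(z)|}\one_{\{|y|\le c\delta\}} .
\]
Then $\psi$ is as in Theorem~\ref{thm:abs}, for the unit vector $k(x)/|k(x)|$
and with $\Lambda$ independent of $z$. Also $V=0$ on $\{\psi\le0\}$, and
$V\le K|y|^2$.

We claim that \eqref{eq:conv} and \eqref{eq:duh} hold with right-hand side
$KR^2(R/\delta)^{1/2}$. Here $R=|y|+|y'|$ in the first case, and $R=|y|+\sqrt r$
in the second, $r$ being the time. This is trivial unless $R$ is a small
multiple of $\delta$. In that case the cutoff in $V$ matters only on an event of
probability $O((R/\delta)^n)$ for all $n$, and \eqref{eq:conv} follows from
\eqref{eq:lip}. For \eqref{eq:duh} we start from Lemma~\ref{lem:K}:
\[
\E u(Z^{z+y}_r)-u(z+y)=-\E\int_0^r(h\one_{\{G>0\}})(Z^{z+y}_a)\,da .
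\]
By \eqref{eq:freeze} and \eqref{eq:lip}, replacing $Z^{z+y}_r$ by
$z+y+\Sigma W_r$ on the left costs $KR^3$. So does replacing $h$ by $h(z)$ on
the right. Next, $G(Z^{z+y}_a)-\psi_0(y+\Sigma W_a)$ is $O(KR^2/\delta)$ in
$L^1$, while $\psi_0(y+\Sigma W_a)$ has a density bounded by $C/\sqrt a$.
Comparing both with $R(R/\delta)^{1/2}$, we see that the events
$G(Z^{z+y}_a)>0$ and $\psi(y+\Sigma W_a)>0$ differ with probability at most
\begin{equation}\label{eq:ind}
K(R/\delta)^{1/2}R/\sqrt a .
\end{equation}
Integrating in $a$ and dividing by $|h(z)|\ge\delta/K$ proves the claim.

Theorem~\ref{thm:abs} therefore applies to $V(\varrho y)/\varrho^2$ and
$\psi(\varrho y)/\varrho$, with $\varrho=\delta/K^2$. It gives \eqref{eq:exp}
and, by \eqref{eq:ind} with $y=0$, the limit $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
By Propositions~\ref{prop:sing} and \ref{prop:reg}, the limit is $0$ at critical
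points, and it is $1/2$ at all points of $\Gamma$ near a noncritical one. The
function $\phi$ was constructed in \eqref{eq:phi}.
\end{proof}

\subsection{Steering a curve to the boundary}
From now on we assume (S) or (S$'$) in the local case. Let $\V$ be the space of
directions in which we differentiate. Thus $\V=\R\times H$ in the local case
under (S$'$), with weak norm $|t|+|x|_-$, and $\V=H$ otherwise. For non-integer
$s>1$, we say that $(\mathrm R_s)$ holds if $\phi$ has $C^s$ norm at most $K$
along $\V$, on balls of a fixed radius. In the local case this is required near
the boundary point under study. By $(\mathrm R_1)$ we mean \eqref{eq:phi}.

We choose parameters in the following order: a small $\eta>0$, an integer $j$, a
large integer $i$, a small $\iota>0$, and finally a small $\eps>0$. We write
$a\preceq a'$ if $a\le\eps^{-C\iota}a'$, with $C$ independent of $\iota$ and
$\eps$. A quantity is \emph{negligible} if it is $O(\eps^n)$ for every $n$. Put
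\[
d^*=\eps^{1-7\eta},\qquad d_*=(d^*)^s .
\]
The next lemma says that, along curves almost parallel to a $C^s$ boundary, $u$
is smooth up to an error of about $\eps^{2s}$.

\begin{lemma}\label{lem:steer}
Assume $(\mathrm R_s)$. Let $z(\theta)=z+y(\theta)$ for $\theta\in I=[-1,1]$,
where $y$ is a $\V$-valued polynomial of degree at most $s$ with $y(0)=0$.
Suppose that
\[
|x|\preceq1,\quad\delta\ge\eps^s,\quad|y(\theta)|\preceq\eps,\quad
\phi(z)\ge d_*,\quad|\phi(z(\theta))-\phi(z)|\preceq\eps^{7\eta}\phi(z).
\]
Then there is $F$ with $\|F\|_{C^j(I)}\preceq1$ and
$|u(z(\theta))-F(\theta)|\preceq\delta d_*^2$ on $I$.
\end{lemma}

\begin{proof}
\emph{Step 1: representation.} We shall construct bounded adapted controls
$\pi_r(\theta)\in U$, with $\pi_r(0)=0$, and a stopping time $\rho$. Let
$Z_r(\theta)$ start at $z(\theta)$ and follow \eqref{eq:sde} with $dW$ replaced
by $dW+\pi_r(\theta)\,dr$. All these processes will satisfy $\phi>0$ before
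$\rho$. By Girsanov's theorem and \eqref{eq:DM},
\begin{equation}\label{eq:gir}
u(z(\theta))=\E\Big[M(\theta)\Big(\int_0^\rho h(Z_r(\theta))\,dr
 +u(Z_\rho(\theta))\Big)\Big],
\end{equation}
where $\log M=-\int_0^\rho\ip\pi{dW}-\frac12\int_0^\rho|\pi|^2dr$.

Put $d_r=\phi(Z_r(0))$ and $y_r=Z_r(\cdot)-Z_r(0)$. The time component of $y_r$,
if there is one, does not depend on $r$. We write $\|\cdot\|$ for the Sobolev
norm $H^i(I)$ of scalar or $\V$-valued functions of $\theta$, and $\|\cdot\|_-$
when $\V$ carries the weak norm. By (i), the maps $y\mapsto b(x+y)-b(x)$ and
$y\mapsto\sigma(x+y)-\sigma(x)$ are Lipschitz on the unit ball of $H^i(I;H)$,
uniformly in $x$. So $y_r$ solves a stochastic equation in that Hilbert space,
to which the maximal inequality applies.

The pathwise estimates below come from bounding by $\eps^{-\iota}$ polynomially
many running suprema, each with bounded moments of all orders. We stop the
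construction as soon as one of these bounds is attained, a phase exceeds its
stated length, or, in the local case, $Z(0)$ leaves the neighborhood. We call
this a \emph{failure}. It will have negligible probability, and all estimates
hold surely up to time $\rho$. In particular $K\preceq1$ along the paths. The
construction alternates free and controlled phases, starting with a free phase,
which may be empty.

\emph{Step 2: free phases.} Here $\pi=0$, and Gronwall's lemma gives
$\|y_r\|\preceq\eps$. So $|\phi(Z_r(\theta))-d_r|\preceq\eps^{7\eta}d_r$ while
$d_r\ge d^*$. When $d_r\le d^*$ a controlled phase begins. We stop if the horizon
is reached.

In the local case we also stop when $d_r\ge\eps^\kappa$, where $\kappa=1/(6m)$.
By \eqref{eq:freeze} and the monotonicity of $\phi$ along $e(x)$, in any time
interval of length $\eps^{2\kappa}$ the process $d_r$ gains $\eps^\kappa$ with
conditional probability at least $c$. So the free phase then lasts at most
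$\eps^\kappa$, up to a negligible event.

\emph{Step 3: controlled phases.} In the global case set $\kappa=1/4$ if the
phase starts at a point where $\delta\ge\eps^{1/5}$, and $\kappa=1/6$ otherwise.
The phase consists of steps, and a subscript $n$ denotes values at the start of
step $n$, with $z_n=(t_n,x_n)$ the position of $Z(0)$. Step $n$ is performed if
\begin{equation}\label{eq:go}
d_*<d_n<\min(\eps^\kappa,\eps^{-\eta/2}\delta_n).
\end{equation}
Otherwise the phase ends in the first of the following ways that applies.
\begin{itemize}
\item If $d_n\le d_*$, we stop. For $s=1$ this happens at once.
\item If $d_n\ge\eps^{-\eta/2}\delta_n$, we run with $\pi=0$ up to the horizon.
By \eqref{eq:phi} each $\phi(Z_r(\theta))$ changes by $\preceq\delta_n$, so it
stays positive.
\item If $d_n\ge\eps^\kappa$, the curve \emph{escapes}. We then stop in the
local case, and start a free phase in the global case.
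\end{itemize}

Let $s>1$ and $s_1=\min(s,2)$. Put $\Phi(y)=\phi(z_n+y)-d_n$, let $P$ be its
Taylor polynomial of degree $\lfloor s\rfloor$ at $0$, and let $p_n=D\Phi(0)$.
The vector $N=\sigma(x_n)^*D_x\phi(z_n)$ satisfies $c\le|N|\le C$. Set
$e_n=\sigma(x_n)N/|N|^2$, so that $\ip{p_n}{e_n}=1$. The duration of the step and
the control are
\[
l=\eps^{2\eta}d_n^2,\qquad\pi(\theta)=-\frac{a_n(\theta)N}{l|N|^2},
\qquad\text{where }a_n(\theta)=P(y_n(\theta)).
\]
We prove by induction, for $n\le\eps^{-3\eta}$, that
\begin{equation}\label{eq:inv}
\|y_n\|\le C\|y_0\|\preceq\eps,\qquad\sup_I|a_n|\le\eps^{6\eta}d_n .
\end{equation}
This holds for $n=0$, because $|\Phi(y_n)-a_n|\preceq\eps^s\le\eps^{7\eta}d_n$.
Assume it up to $n$. Then $\|a_n-\ip{p_n}{y_n}\|\preceq\eps\|y_n\|$, and in
particular $\|a_n\|\le C\|y_n\|$. At time $r\le l$ after the start of the step,
write the curve of differences as $y=y_n-(r/l)a_ne_n+R$. The mild equation in
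$H$ gives
\begin{equation}\label{eq:strong}
\|y\|\le(1+\eps^{4\eta})\|y_n\|+C\|a_n\| .
\end{equation}
The strong equation in $H_-$ gives
\begin{align*}
R={}&\int_0^r\big[Ay+b(X(\theta))-b(X(0))\big]
 +\int_0^r\big[\sigma(X(\theta))-\sigma(X(0))\big]dW\\
&-\frac{a_n}l\int_0^r\big[\sigma(X(\theta))-\sigma(x_n)\big]\frac N{|N|^2}.
\end{align*}
The first line has $\|\cdot\|_-$ norm $\preceq\sqrt l\,\|y_n\|$. By (ii) and
\eqref{eq:freeze}, the last bracket has $\|\cdot\|_-$ norm $\preceq\eps+\sqrt l$.
Since $|a_n|\preceq\min(\eps,d_n)$, we get for small $\eta$
\begin{equation}\label{eq:rem}
\|R\|_-\le\eps^{5\eta}\|y_n\|,\qquad\sup_I|R|_-\preceq\eps d_n .
\end{equation}

Let $\tilde\Phi$ be defined like $\Phi$, at the current position of $Z(0)$. By
\eqref{eq:phi}, $|\tilde\Phi-\Phi|\preceq\sqrt l$ on a fixed ball, and $d$ has
changed by $\preceq\sqrt l=\eps^\eta d_n$. Both functions have $C^s$ norm
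$\preceq1$, so interpolation gives
\begin{equation}\label{eq:grad}
|D\tilde\Phi-D\Phi|\preceq d_n^{1-1/s}.
\end{equation}
Using \eqref{eq:grad}, \eqref{eq:rem}, $\ip{p_n}{e_n}=1$ and Taylor's formula,
in this order, we obtain
\[
|\tilde\Phi(y)-(1-r/l)a_n|\preceq
\eps d_n^{1-1/s}+\eps d_n+\eps^{s_1-1}d_n+\eps^s\preceq\eps^{7\eta}d_n .
\]
The last inequality uses $d_n\ge d_*$. Hence $\phi(Z(\theta))\in[d_n/2,2d_n]$
during the step, and $\sup|a_{n+1}|\le\eps^{6\eta}d_{n+1}$. Moreover
$\ip{p_n}{y_{n+1}}=\ip{p_n}{y_n}-a_n+\ip{p_n}R$, where $|\ip{p_n}R|\le C|R|_-$
by \eqref{eq:phi}, and $|p_{n+1}-p_n|\le\eps^{5\eta}$ by \eqref{eq:grad}.
Therefore $\|a_{n+1}\|\le\eps^{4\eta}\|y_n\|$. By \eqref{eq:strong}, every step
after the first multiplies $\max_{n'\le n}\|y_{n'}\|$ by at most
$1+C\eps^{4\eta}$. This proves \eqref{eq:inv}.

\emph{Step 4: length and number of controlled phases.} Let $w_n$ be the
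increment of $W$ over step $n$. By \eqref{eq:freeze}, \eqref{eq:phi} and
Taylor's formula,
\[
|d_{n+1}-d_n-\ip N{w_n}|\preceq l/\delta_n+l^{s_1/2}.
\]
Recall that $\sqrt{1+\xi}\le1+\xi/2-\xi^2/10$ for small $\xi$. Discarding
failures, the conditional expectation of $\sqrt{d_{n+1}/d_n}$ is therefore at
most $\exp(\eps^{2\eta}(-2c+K_0d_n/\delta_n))$, for a deterministic
$K_0\preceq1$. Also $\delta_{n+1}^2/\delta_n^2=1-\eps^{2\eta}d_n^2/\delta_n^2$.
Let $q=K_0^2/c$, so that $K_0\xi-q\xi^2\le c$ for all $\xi$. Then
\[
\sqrt{d_n}\;\delta_n^{2q}\exp(cn\eps^{2\eta}),
\]
set to zero at a failure, is a supermartingale during the phase. Under
\eqref{eq:go} we have $d_n,\delta_n\ge\eps^s$. So the phase exceeds
$\eps^{-3\eta}$ steps with probability at most $\eps^{-Cq}\exp(-c\eps^{-\eta})$.
This is negligible, because $q\preceq1$.

Consider the global case. If $\kappa=1/4$, the phase lasts at most
$\eps^{1/2-\eta}$, so $\delta_n^{2q}\ge\delta_0^{2q}/2$ throughout. The
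supermartingale then bounds the probability of escape by
$2(d^*/\eps^{1/4})^{1/2}\le\eps^{1/4}$. If $\kappa=1/6$, then
$d_r\preceq\eps^{1/5}$ up to the horizon, and there is no escape. We stop in any
case at escape number $\lceil12s\rceil$. This occurs with probability at most
$\eps^{3s}\le\delta d_*^2$. The number of phases is thus bounded, which justifies
$\|y_r\|\preceq\eps$ throughout.

\emph{Step 5: conclusion.} By \eqref{eq:inv}, $a_n/\sqrt l$ has supremum at most
$\eps^{5\eta}$ and $H^i$ norm at most $\eps^{-s}$. For large $i$, its $C^j$ norm
is at most $\eps^{4\eta}$. Summing over at most $C\eps^{-3\eta}$ steps gives
$\|\log M\|_{C^j}\le1$. Hence the term of \eqref{eq:gir} that contains $h$ has
$C^j$ norm $\preceq1$.

It remains to treat $u(Z_\rho(\theta))$. It vanishes at the horizon, which is
reached only in the global case. If we stop with $d_\rho\le d_*$, it is
$\preceq\delta d_*^2$ by Proposition~\ref{prop:reg}(a). Failures and the last
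escape contribute $\preceq\delta d_*^2$ to \eqref{eq:gir}.

There remains the local case with $d_\rho\ge\eps^\kappa$. Let $t_1$ be the time
coordinate of $Z_\rho(0)$ plus $\eps^{3\kappa}$. The process started at
$z'=Z_\rho(\theta)$ reaches $S$ before $t_1$ with negligible probability. So, up
to a negligible error,
\[
u(z')=\E\int_0^{t_1-t'}\tilde h(Z^{z'}_r)\,dr+P_{t_1-t'}\tilde u(x'),
\]
where $\tilde h$ and $\tilde u$ are $h$ and $u(t_1,\cdot)$ multiplied by a fixed
smooth cutoff in $x$. By (i) and (S), or (S$'$), the derivatives of order $n$
along $\V$ of the right-hand side are $O(\eps^{-3\kappa mn})=O(\eps^{-n/2})$.
The derivatives of $Z_\rho(\cdot)$ are $\preceq\eps$, so the composition has
$C^j$ norm $\preceq1$. Let $F$ be the sum of the two smooth contributions to
\eqref{eq:gir}.
\end{proof}

\subsection{Higher regularity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $(\mathrm R_s)$ implies $(\mathrm R_{s'})$ for some $s'>s$. Put
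$\beta=1/200$ and $\gamma=1/400$. Take $n=2$ if $s=1$, and $n$ large otherwise.
Let $\theta_0=\eps^{\gamma/n}$. We shall estimate
$\Delta^n_{\eps\theta_0\xi}\phi(z)$ for unit vectors $\xi\in\V$. By
\eqref{eq:phi} we may assume $\phi(z)=0$. We may also assume that $\eps$ is small
and $1+|x|\le\eps^{-\iota}$, since otherwise any power of $1/\eps$ is bounded by
some $K$.

Suppose first that $\delta^2\le\eps^{s+1/2}$, which happens only in the global
case. The function $G^0(t,\cdot)$ in \eqref{eq:mat} has bounded derivatives, and
slope at least $c$ along $e$. By the implicit function theorem, $\phi(t,\cdot)$
is within $K\delta^2$ of a function with bounded derivatives. Hence
\begin{equation}\label{eq:end}
|\Delta^n_{\eps\theta_0\xi}\phi(z)|\preceq\eps^{s+1/2}.
\end{equation}

Suppose now that $\delta^2>\eps^{s+1/2}$. If $s>1$, let $P$ be the Taylor
polynomial of degree $\lfloor s\rfloor$ of $\theta\mapsto\phi(z+\eps\theta\xi)$
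at $0$. If $s=1$, let $P$ be the linear interpolant of this function at $0$ and
$\theta_0$. Put
\[
z(\theta)=z+\eps\theta\xi-P(\theta)e,\qquad\text{so that}\quad
\phi(z(\theta))=\phi(z+\eps\theta\xi)-P(\theta).
\]
Define $\chi$ by $\phi(z(\theta)-\chi(\theta)e(x))=0$. Then $|\chi(\theta)|$ is
comparable to $|\phi(z(\theta))|\preceq\eps^s$.

We recover $\chi$ from the values of $u$ on two parallel curves. Let
$d=\eps^{s-\beta}$ and $v_a(\theta)=u(z(\theta)+ad\,e(x))$ for $a=1,2$. Apply
\eqref{eq:exp} at the boundary point $z(\theta)-\chi(\theta)e(x)$. The vector
$e(\cdot)$ at that point differs from $e(x)$ by $\preceq\eps$, which we account
for by \eqref{eq:lip}. We get
\[
v_a=\alpha(\theta)(ad+\chi)^2(1+\mathrm{err}_a),\qquad
|\mathrm{err}_a|\preceq(d/\delta)^{1/16}+\eps\preceq\eps^{2\beta},
\]
with $\delta\preceq\alpha(\theta)\preceq\delta$. Here we used
$d/\delta\le\eps^{1/4-\beta}$.

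Along each of the two curves, $\phi$ is comparable to $d$. Its oscillation is
$\preceq\eps$ if $s=1$, and $\preceq\eps^s+d(\eps+d)^{s_1-1}$ if $s>1$. So
Lemma~\ref{lem:steer} applies for small $\eta$. It gives $F_a$ with
$\|F_a\|_{C^j}\preceq1$ and
$|F_a/v_a-1|\preceq d_*^2/d^2=\eps^{2\beta-14s\eta}$. The unknown factor
$\alpha(\theta)$ cancels in the quotient $F_2/F_1$, which is close to $4$. For
small $\eta$ we conclude that
\[
|\chi-\tilde\chi|\le\eps^{s+\gamma},\qquad
\tilde\chi:=d\,\frac{2-\sqrt{F_2/F_1}}{\sqrt{F_2/F_1}-1}.
\]
The functions $F_a/(\delta d^2)$ and their reciprocals are $\preceq1$, and
$\delta d^2\ge\eps^{3s}$. By interpolation, their derivatives of order $n'\le j$
are $\preceq\eps^{-3sn'/j}$. The chain rule gives
$\|\tilde\chi\|_{C^j}\preceq\eps^{-3s}$. Since $|\tilde\chi|\preceq\eps^s$, a
second interpolation gives $\|\tilde\chi\|_{C^n}\le\eps^{s-\gamma/4}$ for large
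$j$. Therefore
\begin{equation}\label{eq:gain}
|\Delta^n_{\theta_0}\chi(0)|\le C\eps^{s+3\gamma/4}.
\end{equation}

If $s=1$, both $\chi$ and $\phi(z(\cdot))$ vanish at $0$ and at $\theta_0$. So
\[
|\Delta^2_{\eps\theta_0\xi}\phi(z)|=|\phi(z(-\theta_0))|\le C|\chi(-\theta_0)|
\le C\eps^{1+3\gamma/4}.
\]
The step has length $\eps^{1+\gamma/2}$. Together with \eqref{eq:end}, this
proves $(\mathrm R_{s'})$ for some $s'>1$.

If $s>1$, then
$|\phi(z(\theta))-\ip{D_x\phi(z)}{e(x)}\chi(\theta)|\preceq\eps^{s+s_1-1}$, and
$\Delta^n$ annihilates $P$. With $\gamma'=\min(3\gamma/4,s-1)$,
\eqref{eq:end} and \eqref{eq:gain} give
$|\Delta^n_{\eps\theta_0\xi}\phi(z)|\preceq\eps^{s+\gamma'}$. The step has length
$\eps^{1+\gamma/n}$. For large $n$ we obtain $(\mathrm R_{s'})$ for all
non-integer $s'\in(1,s+\gamma'/2]$. The gain does not decrease with $s$, so
$(\mathrm R_s)$ holds for arbitrarily large $s$. In the local case the argument
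applies at every point of $\Gamma$ in the domain of $\phi$. This proves all the
assertions about $\phi$.

Finally assume (M). Run $Z^z$ and $Z^{z\pm y}$ until one of them enters $S$. By
\eqref{eq:DM}, Proposition~\ref{prop:reg}(a) and the flow estimates in the proof
of Lemma~\ref{lem:index}, $|\Delta^2_yu(z)|\le K|y|^2$ for $|y|\le1$. Thus
$u(t,\cdot)\in C^{1,1}_{\rm loc}(H)$. Where $\phi>0$, apply
Lemma~\ref{lem:steer} to $y(\theta)=\eps\theta\xi$ with $j>s$. It gives
$|\Delta^j_{\eps^2\xi}u|\le C\eps^s$ locally uniformly. As $s$ is arbitrary,
$u(t,\cdot)$ is $C^\infty$ there.
\end{proof}

\section{Exercise boundaries of American options}\label{sec:app}
\subsection{A put on the stochastic heat equation}\label{ss:put}
Let $X$ solve $dX=AX\,dr+dW$, where $A$ is the Dirichlet Laplacian on $(0,1)$ and
$dW$ is space-time white noise. We take $U=L^2(0,1)$ and $H=H^{-1}(0,1)$, and
$\sigma$ is the embedding. Let $\ell(x)=\int ax$ with
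$0\ne a\in C_c^\infty(0,1)$. Consider the American put with payoff
$e^{-\varrho t}(\mathsf k-\ell(x))_+$, where $\varrho\ge0$.

\begin{coroll}
The exercise boundary of this option is a nonempty $C^\infty$ hypersurface of
$(0,T)\times H$.
\end{coroll}

\begin{proof}
Subtracting $e^{-\varrho t}(\mathsf k-\ell)$ by It\^o's formula, we get the
problem of Section~\ref{sec:osp} with
\[
g=e^{-\varrho t}(\ell-\mathsf k)_+,\qquad
h=e^{-\varrho t}\Big(\varrho(\ell(x)-\mathsf k)-\int a''x\Big),\qquad
O=(0,T)\times\{\ell<\mathsf k\}.
\]
Assumptions (i)--(iii) hold. The price of the put is positive before maturity, so
$S\cap\{0<t<T\}\subset O$. Choose an eigenfunction $v$, with $Av=-\mu v$ and
$\ell(v)>0$. Then $X^{x+\lambda v}_r=X^x_r+\lambda e^{-\mu r}v$, the function $g$
is nondecreasing along $v$, and $\ip{D_xh}v\ge c$. So $G$ has slope at least $c$
along $v$. It follows that $\partial S\cap O$ is nonempty and, as $v\in U$, that
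no point is critical. Since $g\ge0$ and $\sigma^*D_xh\ne0$, \eqref{eq:mat} on a
short horizon shows that $G>h$. Hence $h<0$ on $S\cap O$, and every boundary
point is regular.

It remains to check (S$'$). In the eigenbasis of $U$, with $\mu_n=\pi^2n^2$, the
coordinates of $X^x_r$ are independent Gaussian variables with means
$e^{-\mu_nr}x_n$ and variances $(1-e^{-2\mu_nr})/(2\mu_n)$. Here
$|x_n|\le\sqrt{\mu_n}|x|$. For bounded $x$, a derivative of order $j\ge1$ in
$(r,x)$ of the $n$-th log-density is bounded in each $L^p$ by
$Cr^{-2j}e^{-c\mu_nr}$. Summing over $n$ and differentiating the likelihood ratio
gives (S$'$) with $m=3$. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{A path-dependent abandonment option}
Let $B$ be a real Brownian motion, and let the real process $\mathsf X$ solve
\[
d\mathsf X_t=\mathsf b(\mathsf X_t,\mathsf M_t)\,dt+\varsigma(\mathsf X_t)\,dB_t,
\qquad \mathsf M_t=\int_{-T}^0\mathsf X_{t+a}\,\mathsf w(a)\,da\in\R^n .
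\]
The weight $\mathsf w\in H^1(-T,0;\R^n)$ has nonnegative components, and
$\mathsf w(-T)=0$. A project pays $e^{-\varrho t}f(\mathsf X_t,\mathsf M_t)$ per
unit time until it is abandoned, at the latest at $T$. Assume that $\mathsf b$,
$\varsigma$ and $f$ have bounded derivatives of all positive orders, and that
$0<c\le\varsigma\le C$. Assume also that $\mathsf b$ and $f$ are nondecreasing in
each component of $\mathsf M$, and that $\partial_{\mathsf X}f\ge c$.

\begin{coroll}
It is optimal to abandon at the first time that
$\mathsf X_t\le\mathsf B(t,\mathsf X_{t+\cdot})$. The threshold
$\mathsf B:(0,T)\times L^2(-T,0)\to\R$ is locally Lipschitz, and it is a
$C^\infty$ function of the past trajectory.
\end{coroll}

\begin{proof}
As in \cite{BM}, take $H=\R\times L^2(-T,0)$ and $A(x_0,x_1)=(0,x_1')$, defined
for $x_1\in H^1$ with $x_1(0)=x_0$. Then $\ip{Ax}x\le|x|^2/2$. Integration by
parts shows that the functionals $x_0$ and $\int x_1\mathsf w$ are given by
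elements of $D(A^*)$. They are therefore continuous for $|\cdot|_-$, and
(i)--(iii) hold.

Let $e=(1,0)$. The difference $\xi$ of the real solutions started at
$x+\lambda e$ and at $x$ satisfies
$d\xi=(\alpha\xi+\alpha')\,dt+\alpha''\xi\,dB$ and $\xi_0=\lambda>0$. Here
$\alpha,\alpha''$ are bounded, and $\alpha'\ge0$ as long as $\xi$ has been
nonnegative. By variation of constants $\xi$ stays positive. So (M) holds, and
Theorem~\ref{thm:main}(b) applies with $\mathsf B(t,x_1)=-\phi(t,0,x_1)$.
\end{proof}

In this example $P_r$ is not even strong Feller for $r<T$, because part of the
initial path is merely shifted.

\subsection{A regular point with a corner}
We finally show that Theorem~\ref{thm:main} fails without its hypotheses, and
that $c>0$ in (M) cannot be replaced by $c=0$. Let $H=\R^2$, $T=2$, $dX_1=dB$,
$dX_2=0$, $g=0$ and $h=\zeta_1(t)x_1+\zeta_2(t)x_2$. Here $\zeta_1,\zeta_2\ge0$
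are smooth, $\zeta_1$ is positive exactly on $[0,1)$, and $\zeta_2$ is supported
in $(1,2)$ and has integral $1$.

Fix $t\in(0,1)$. The index has slope at least $c$ in $x_1$, and $G>h$ by
\eqref{eq:mat} on a short horizon. So there is a regular point $z=(t,\bar x,0)$
with $\bar x<0$, and we may take $e=(1,0)$. For $x_2\le0$ the value function does
not depend on $x_2$. Hence $\phi(t,\bar x,x_2)=0$ for $x_2\le0$.

Now start at $z+de$ with $d>0$ small, and let $\mathcal A$ be the event that $S$
is not reached before time $1$. Near $z$ the boundary is Lipschitz in time, so
with probability at least $cd$ the process gets a fixed distance away from it
within a fixed short time. With probability at least $c$ it then moves to
$\{x_1>0\}$, where $h>0$, and stays there until time $1$. Thus
$\P(\mathcal A)\ge cd$.

Consider the rule that stops on entering $S$, except that on $\mathcal A$ it
waits until $T$. It is optimal when $x_2=0$, so its mean duration is at most $Cd$
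by Proposition~\ref{prop:reg}(a). When $x_2>0$, the same stopping time earns at
least $x_2\P(\mathcal A)$. Hence $G(t,\bar x+d,x_2)\ge cx_2$. Letting $d\to0$
gives $\phi(t,\bar x,x_2)\ge cx_2$ for small $x_2>0$. The free boundary therefore
has a corner at $z$.

\begin{thebibliography}{99}\small
\bibitem{BM} V.~Barbu and C.~Marinelli, Variational inequalities in Hilbert
spaces with measures and optimal stopping problems, \emph{Appl. Math. Optim.} 57
(2008), 237--262.
\bibitem{BF} G.~Bolli and G.~Ferrari, Continuous differentiability of the value
function for infinite-dimensional finite-horizon optimal stopping and related
variational inequalities, arXiv:2607.03318.
\bibitem{Bow} D.~Bowman, Hypoelliptic regularization in the obstacle problem for
the Kolmogorov operator, arXiv:2501.14146.
\bibitem{Caf} L.~Caffarelli, The regularity of free boundaries in higher
dimensions, \emph{Acta Math.} 139 (1977), 155--184.
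\bibitem{CPS} L.~Caffarelli, A.~Petrosyan and H.~Shahgholian, Regularity of a
free boundary in parabolic potential theory, \emph{J. Amer. Math. Soc.} 17
(2004), 827--869.
\bibitem{CD} M.~B.~Chiarolla and T.~De Angelis, Optimal stopping of a Hilbert
space valued diffusion: an infinite dimensional variational inequality,
arXiv:1207.0720.
\bibitem{DL} T.~De Angelis and D.~Lamberton, A probabilistic approach to
continuous differentiability of optimal stopping boundaries, arXiv:2405.16636.
\bibitem{DS} T.~De Angelis and G.~Stabile, On Lipschitz continuous optimal
stopping boundaries, arXiv:1701.07491.
\bibitem{EK} N.~El Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng and M.~C.~Quenez,
Reflected solutions of backward SDE's, and related obstacle problems for PDE's,
\emph{Ann. Probab.} 25 (1997), 702--737.
\bibitem{FFRR} S.~Federico, G.~Ferrari, F.~Riedel and M.~R\"ockner, Variational
inequalities and smooth-fit principle for singular stochastic control problems in
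Hilbert spaces, SFB 1283 preprint 24043, Bielefeld, 2024.
\bibitem{FMT} M.~Fuhrman, F.~Masiero and G.~Tessitore, Reflected BSDEs, optimal
control and stopping for infinite-dimensional systems, \emph{ESAIM Control Optim.
Calc. Var.} 23 (2017), 1419--1445.
\bibitem{GS} D.~G\c{a}tarek and A.~\'Swi\c{e}ch, Optimal stopping in Hilbert
spaces and pricing of American options, \emph{Math. Methods Oper. Res.} 50
(1999), 135--147.
\bibitem{Git} J.~C.~Gittins, Bandit processes and dynamic allocation indices,
\emph{J. Roy. Statist. Soc. B} 41 (1979), 148--177.
\bibitem{JKO} J.~Jeon, T.~Kim and J.~Oh, Kolmogorov obstacle problems: Euclidean
free boundary regularity under a cone condition, arXiv:2611.09428.
\bibitem{Kar} I.~Karatzas, Gittins indices in the dynamic allocation problem for
diffusion processes, \emph{Ann. Probab.} 12 (1984), 173--192.
\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, Regularity in free boundary
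problems, \emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977), 373--391.
\bibitem{Kr} N.~V.~Krylov, \emph{Controlled diffusion processes}, Springer, 1980.
\bibitem{Kq} N.~V.~Krylov, Quasiderivatives and interior smoothness of harmonic
functions associated with degenerate diffusion processes, \emph{Electron. J.
Probab.} 9 (2004), 615--633.
\bibitem{LV} D.~Lamberton and S.~Villeneuve, Critical price near maturity for an
American option on a dividend-paying stock, \emph{Ann. Appl. Probab.} 13 (2003),
800--815.
\bibitem{LS} P.~Laurence and S.~Salsa, Regularity of the free boundary of an
American option on several assets, \emph{Comm. Pure Appl. Math.} 62 (2009),
969--994.
\bibitem{Nel} E.~Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12
(1973), 211--227.
\bibitem{Nys} K.~Nystr\"om, Higher regularity of regular free boundaries for the
Kolmogorov obstacle problem, arXiv:2609.29676.
\bibitem{PS} G.~Peskir and A.~Shiryaev, \emph{Optimal stopping and free-boundary
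problems}, Birkh\"auser, 2006.
\bibitem{ST} A.~\'Swi\c{e}ch and E.~V.~Teixeira, Regularity for obstacle problems
in infinite dimensional Hilbert spaces, \emph{Adv. Math.} 220 (2009), 964--983.
\bibitem{Tub} L.~Tubaro, An estimate of Burkholder type for stochastic processes
defined by the stochastic integral, \emph{Stochastic Anal. Appl.} 2 (1984),
187--192.
\bibitem{Z} J.~Zabczyk, Bellman's inclusions and excessive measures,
\emph{Probab. Math. Statist.} 21 (2001), 101--122.
\bibitem{Zhou} W.~Zhou, Quasiderivative method for derivative estimates of
solutions to degenerate elliptic equations, arXiv:1112.5689.
\end{thebibliography}

\end{document}
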